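\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Isometric uniformization of Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Bonk--Heinonen--Koskela and Gao--Guo--He, a complete roughly starlike Gromov hyperbolic length space is bi-Lipschitz equivalent to a bounded uniform space with its quasihyperbolic metric. We prove that bi-Lipschitz equivalence can be replaced by isometry, with no rescaling. This characterizes the quasihyperbolic metrics of bounded uniform spaces exactly. The uniform space can be chosen to be a length space if and only if starlikeness is witnessed by rays, which is always so for proper spaces. In the remaining cases a uniform length space can be chosen with multiplicative distortion arbitrarily close to $1$ and bounded additive distortion, and an example shows that the distortion cannot be removed. Analogous results hold for unbounded uniform spaces.
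\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}

We write $|x-y|$ for the distance in a metric space $X=(X,d)$. The space is a \emph{length space} if this distance is the infimum of the lengths of the curves from $x$ to $y$. Two classes of spaces are compared in this paper.

\begin{defn}[Gromov hyperbolic spaces]
Put $(x|y)_p=\frac12(|x-p|+|y-p|-|x-y|)$. The space $X$ is \emph{$\delta$-hyperbolic} if $(x|z)_p\ge (x|y)_p\wedge(y|z)_p-\delta$ for all $x,y,z,p\in X$, and \emph{Gromov hyperbolic} if this holds for some $\delta$.
\end{defn}

\begin{defn}[Uniform spaces]
Let $(\Omega,\sigma)$ be a noncomplete metric space, let $\partial\Omega$ be the complement of $\Omega$ in its completion, and assume that $d_\Omega(x):=\dist(x,\partial\Omega)>0$ on $\Omega$. A curve $\gamma$ from $x$ to $y$ is \emph{$A$-uniform} if
\[
\ell_\sigma(\gamma)\le A\sigma(x,y)\quad\text{and}\quad
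\ell_\sigma(\gamma[x,z])\wedge\ell_\sigma(\gamma[z,y])\le A\,d_\Omega(z)\quad\text{for all }z\in\gamma .
\]
The space is \emph{$A$-uniform} if any two of its points are joined by such a curve. Its \emph{quasihyperbolic metric} is $k(x,y)=\inf_\gamma\int_\gamma ds/d_\Omega$, the infimum being over rectifiable curves from $x$ to $y$.
\end{defn}

Uniform spaces are locally compact in \cite{BHK} and are length spaces in \cite{GGH}. Neither property is assumed here unless it is stated. As in those papers, a \emph{quasiisometry} is a bi-Lipschitz homeomorphism. A \emph{quasisimilarity} is a quasisymmetric homeomorphism that is $L$-bi-Lipschitz up to a scale factor on every ball $B(x,\lambda d_\Omega(x))$, with $L$ and $\lambda$ independent of $x$.

The next theorem is due to Bonk, Heinonen and Koskela \cite[Theorem 1.1]{BHK} for proper spaces. Gao, Guo and He \cite[Theorem 1.4]{GGH} recently removed properness, building on V\"ais\"al\"a's theory \cite{V}.

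\begin{thmA}
The operation $\mathcal Q\colon\Omega\mapsto(\Omega,k)$ induces a bijection from the quasisimilarity classes of bounded uniform length spaces to the quasiisometry classes of complete roughly starlike Gromov hyperbolic length spaces.
\end{thmA}

The inverse bijection deforms $X$ by the density $e^{-\eps|x-p|}$, where $0<\eps\le\eps_0(\delta)$. The quasihyperbolic metric of the deformed space satisfies
\begin{equation}\label{eq:old}
c\,\eps\,|x-y|\le k(x,y)\le 2e\,\eps\,|x-y|,
\end{equation}
where $c$ depends on the hyperbolicity and starlikeness constants \cite[Proposition 6.7]{GGH}. So $X$ is recovered only after a change of scale and a bi-Lipschitz distortion.

The construction has been extended in several directions. Butler \cite{Bu} and Zhou, Ponnusamy and Rasila \cite{ZPR} used Busemann functions to produce unbounded uniform spaces. Allu and Jose \cite{AJ1,AJ2} treated length spaces, and Zhou \cite{Z} applied the bounded and unbounded versions to characterize uniformity. The admissible range of $\eps$ is studied in \cite{Bu,LS,RSZ}. Lindquist and Shanmugalingam point out, before \cite[Lemma 2.12]{LS}, that the procedure need not return a space isometric to $X$. This leaves the following problem, for which we know of no earlier solution even among proper spaces.

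\smallskip
\textbf{Problem.} Which metric spaces are \emph{isometric} to a uniform space with its quasihyperbolic metric?

\subsection{Main results}

A \emph{path} will mean a $1$-Lipschitz map $\gamma\colon[0,\infty)\to X$; it is a path \emph{from} $\gamma(0)$.

\begin{defn}[Starlikeness]\label{def:star}
For a $1$-Lipschitz function $u\colon X\to\R$ and $H\ge0$, consider two conditions.
\begin{itemize}
\item[(S)] For all $x\in X$ and $T>0$ there is $y$ with $|x-y|<T$ and $u(y)\ge u(x)+T-H$.
\item[(R)] From each $x\in X$ there is a path $\gamma$ with $u(\gamma(t))\ge u(x)+t-H$ for all $t\ge0$.
\end{itemize}
We call $X$ \emph{roughly starlike} if a distance function $u=|\cdot-p|$ satisfies (S) for some $H$, and \emph{ray-starlike} if it satisfies (R) for some $H$.
\end{defn}

The choice of $p$ affects only $H$. Condition (R) implies (S), with $H+1$ in place of $H$. Lemma \ref{lem:star} shows that (S) agrees with the rough starlikeness of \cite{GGH}, and that (S) implies (R) in proper length spaces. Our main theorem solves the problem under both conventions for uniform spaces.

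\begin{thm}\label{thm:main}
Let $X$ be a metric space.
\begin{enumerate}
\item $X$ is isometric to $(\Omega,k)$ for some bounded uniform space $\Omega$ if and only if $X$ is a complete roughly starlike Gromov hyperbolic length space.
\item $X$ is isometric to $(\Omega,k)$ for some bounded uniform length space $\Omega$ if and only if $X$ is a complete ray-starlike Gromov hyperbolic length space. In particular, every proper geodesic roughly starlike Gromov hyperbolic space has this form, with $\Omega$ locally compact.
\end{enumerate}
The two equivalences also hold for unbounded uniform spaces, provided that {\rm(S)} and {\rm(R)} are required of some Busemann function instead of a distance function.
\end{thm}

Busemann functions are defined in Section \ref{sec:height}. Part (2) applies, for example, to every Hadamard manifold whose curvature has a negative upper bound, however close to $0$. Theorem A now has a version at the level of isometry classes.

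\begin{cor}\label{cor:corr}
Call two bounded uniform spaces equivalent if some quasisimilarity between them preserves quasihyperbolic length. Then $\mathcal Q$ induces a bijection from the equivalence classes to the \emph{isometry} classes of complete roughly starlike Gromov hyperbolic length spaces. The classes that contain a length space correspond to the ray-starlike spaces. Moreover, up to isometry, $\mathcal Q$ maps each quasisimilarity class \emph{onto} the corresponding quasiisometry class.
\end{cor}

The existence statements come from a quantitative theorem. Its first part improves \eqref{eq:old} under exactly the hypotheses and conventions of \cite{GGH}.

\begin{thm}\label{thm:quant}
Let $(X,d)$ be a complete $\delta$-hyperbolic length space. Let $u$ be a distance function or a Busemann function satisfying {\rm(S)} with constant $H$. There are constants $A$ and $C$, depending only on $\delta$ and $H$, such that the following hold for every $\theta\in[\frac12,1)$.
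\begin{enumerate}
\item $X$ carries an $A$-uniform length metric whose quasihyperbolic metric satisfies
\[
\max\{\theta|x-y|,\ |x-y|-C\}\le k(x,y)\le|x-y| .
\]
\item $X$ carries an $A$-uniform metric $\sigma$ with $k=d$ whose inner metric is at most $\sigma/\theta$.
\item If $u$ satisfies {\rm(R)} with constant $H$, then $X$ carries an $A$-uniform length metric with $k=d$.
\end{enumerate}
These metrics are bounded when $u$ is a distance function and unbounded when $u$ is a Busemann function.
\end{thm}

Example \ref{ex} shows that $\theta=1$ is impossible in general in (1) and (2), even for geodesic $X$. If an embedding is enough, no hypothesis beyond hyperbolicity is needed.

\begin{cor}\label{cor:embed}
A metric space is Gromov hyperbolic if and only if it embeds isometrically in $(\Omega,k)$ for some bounded uniform length space $\Omega$. For $\delta$-hyperbolic spaces the uniformity constant can be taken to depend only on $\delta$.
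\end{cor}

\subsection{Short comments on the approach}

A conformal metric $e^{-b}ds$ has $k=d$ as soon as its boundary distance equals $e^{-b}$. For this, $b$ should be $1$-Lipschitz and should increase at unit speed, with arbitrarily small loss, along some path from every point. Uniformity, on the other hand, forbids $b$ to grow too fast everywhere. In the plane of constant curvature $\kappa\in(-1,0)$, the choice $b=|\cdot-p|$ already fails to give a uniform space \cite[Section 4.1]{RSZ}.

We therefore let $b$ grow at unit speed towards a sparse system of nets in the boundary, and slowly away from the nets. The main point is that the fast regions create no shortcuts. This is proved with test functions which, like the Cantor function, are constant near the net points. An optimization over paths then removes the bounded errors. If (R) fails, a small conformal change first restores it. Part (2) of Theorem \ref{thm:quant} is then obtained by an elementary truncation of the metric.

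Several ingredients have known sources. The description of $X$ by a height and a boundary point follows Bonk and Schramm \cite{BS}. Building metrics from multiscale weights goes back to Keith and Laakso \cite{KL} and Carrasco Piaggio \cite{CP}. Value functions and discounting are standard tools for Hamilton--Jacobi equations; see \cite{DFIZ,GHN}. The hyperbolicity of uniform spaces and the description of the maps between them are quoted from \cite{GGH}.

\medskip
\textbf{Organization of the paper.} Section \ref{sec:prelim} collects the tools. Section \ref{sec:chain} constructs the weights and proves a chain inequality for them. Section \ref{sec:exact} treats spaces with (R), and Section \ref{sec:norays} completes the proof of Theorem \ref{thm:quant}. The converse statements are in Section \ref{sec:converse}. Section \ref{sec:final} contains the remaining proofs and the example.

\medskip
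\textbf{Notation.} We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $B(x,r)$ for an open ball. The letter $C$ denotes a positive constant that depends only on the data of the statement being proved and may change between occurrences. We write $a\doteq b$ for $|a-b|\le C$, and $a\asymp b$ for $b/C\le a\le Cb$. A curve from $x$ to $y$ is \emph{$h$-short} if its length is at most $|x-y|+h$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conformal deformations and uniform spaces}
Let $X$ be a length space and let $\rho\colon X\to(0,\infty)$ be continuous. Put $\ell_\rho(\gamma)=\int_\gamma\rho\,ds$, and let $d_\rho(x,y)$ be the infimum of $\ell_\rho$ over curves from $x$ to $y$. Then $d_\rho$ is a length metric with the same topology as $d$ and with length element $\rho\,ds$; see \cite[Appendix]{BHK}. If $\log\rho$ is $1$-Lipschitz, integration along the initial part of a curve gives
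\begin{equation}\label{eq:harnack}
d_\rho(x,y)\ge\rho(x)\bigl(1-e^{-|x-y|}\bigr)\ge\rho(x)-\rho(y).
\end{equation}
A sequence $(p_n)$ is a \emph{Gromov sequence} if $(p_n|p_m)_p\to\infty$ as $n,m\to\infty$. The following known facts are not used in the proof of Theorem \ref{thm:quant}.

\begin{lem}\label{lem:known}
Let $(\Omega,\sigma)$ be $A$-uniform, and put $j(x,y)=\log\bigl(1+\frac{\sigma(x,y)}{d_\Omega(x)\wedge d_\Omega(y)}\bigr)$.
\begin{enumerate}
\item $\bigl|\log\bigl(d_\Omega(x)/d_\Omega(y)\bigr)\bigr|\le j(x,y)\le k(x,y)\le4A^2j(x,y)$.
\item $(\Omega,k)$ is a complete Gromov hyperbolic length space.
\item There is $A'=A'(A)\ge1$ such that an arc from $x$ to $y$ of quasihyperbolic length at most $k(x,y)+1\wedge k(x,y)$ is $A'$-uniform.
\item If $\Omega$ is unbounded, then $(\Omega,k)$ has a Gromov sequence $(p_n)$ with $\sigma(p_1,p_n)\to\infty$.
\item A homeomorphism between bounded uniform spaces is a quasisimilarity if and only if it is bi-Lipschitz in the quasihyperbolic metrics.
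\end{enumerate}
\end{lem}

Part (1) is in \cite[Chapter 2]{BHK} and \cite[Section 2.1]{GGH}. For length spaces, (2), (3) and (4) follow from Theorem 1.8, Theorem 5.1 and Proposition 5.3 of \cite{GGH}, and (5) is the content of the proofs of Propositions 6.1, 6.3 and 6.6 there. In general one passes to the inner metric, which changes $\sigma$ and $k$ by factors of at most $A$. The arcs in (3) then become $(A,A)$-quasigeodesics in the sense of \cite[Theorem 5.1]{GGH}. Hyperbolicity and Gromov sequences are preserved by bi-Lipschitz homeomorphisms of hyperbolic length spaces \cite[Sections 3 and 5]{V}.

\subsection{Height functions}\label{sec:height}
A \emph{$\delta$-height function} on $X$ is a $1$-Lipschitz function $u\colon X\to\R$ for which the product $(x|y):=\frac12\bigl(u(x)+u(y)-|x-y|\bigr)$ satisfies
\begin{equation}\label{eq:delta}
(x|z)\ge(x|y)\wedge(y|z)-\delta\qquad\text{for all }x,y,z\in X.
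\end{equation}
Note that $(x|y)\le u(x)\wedge u(y)$.

In a $\delta$-hyperbolic length space, distance functions are $\delta$-height functions. So are the \emph{Busemann functions}
\[
u(x)=\lim_{n\to\mathcal U}\bigl(|x-p_n|-|p-p_n|\bigr),
\]
where $(p_n)$ is a Gromov sequence and $\mathcal U$ is a free ultrafilter, since \eqref{eq:delta} passes to limits. A Busemann function is unbounded below. Indeed, given $T>0$, choose $m$ with $(p_m|p_n)_p\ge T$ for all $n\ge m$. Let $z$ lie at arclength $T$ on a $1$-short curve from $p$ to $p_m$. Then $(z|p_m)_p\ge T-1$, so $(z|p_n)_p\ge T-1-\delta$ for $n\ge m$, and $u(z)\le-T+2\delta+2$.

\begin{lem}\label{lem:short}
Let $u$ be a $\delta$-height function and let $\gamma\colon[0,\ell]\to X$ be a $1$-short curve from $x$ to $y$, parametrized by arclength. Put $s=(x|y)$ and $t_0=u(x)-s\in[0,\ell]$. Then for $z=\gamma(t)$,
\[
-1\le u(z)-s-|t-t_0|\le2\delta+2 .
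\]
Moreover, $(z|x)\ge u(z)-\delta-2$ if $t\le t_0$, and $(z|y)\ge u(z)-\delta-2$ if $t\ge t_0$.
\end{lem}

\begin{proof}
Since $t-1\le|x-z|\le t$ and $|x-y|-t\le|y-z|\le|x-y|-t+1$, we have
\begin{equation}\label{eq:two}
0\le u(x)-|x-z|-(s+t_0-t)\le1,\qquad -1\le u(y)-|y-z|-(s+t-t_0)\le0 .
\end{equation}
As $u$ is $1$-Lipschitz, the lower bound follows. Next, $(x|z)+(z|y)\ge u(z)+s-\frac12$, and one of these two products is at most $s+\delta$ by \eqref{eq:delta}. The other is therefore at least $u(z)-\delta-\frac12$. This means that $u(z)\le u(a)-|a-z|+2\delta+1$ for $a=x$ or $a=y$, and \eqref{eq:two} gives the upper bound. The last assertion follows by inserting the upper bound and \eqref{eq:two} into the definition of the product.
\end{proof}

We also use two classical results.

\begin{lem}[{Stability; \cite[3.7]{V}}]\label{lem:stab}
In a $\delta$-hyperbolic length space, let $\gamma$ be an arc such that $\ell_d(\gamma[z,w])\le2|z-w|+2$ for all $z,w\in\gamma$. Then $\gamma$ is within Hausdorff distance $C(\delta)$ of every $1$-short arc with the same endpoints.
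\end{lem}

\begin{lem}[Frink \cite{F}]\label{lem:frink}
Let $q\colon Z\times Z\to[0,\infty)$ be symmetric and vanish exactly on the diagonal. If $q(a,c)\le2\,(q(a,b)\vee q(b,c))$ for all $a,b,c$, then $Z$ has a metric $D$ with $q/4\le D\le q$.
\end{lem}

\subsection{Rough starlikeness}
A \emph{$(\nu,h)$-road} from $p$ is a sequence of $h$-short arcs from $p$, with lengths increasing to infinity, such that points at equal arclength on two of the arcs are within distance $\nu$. In \cite[Definition 2.5]{GGH}, rough starlikeness means that every point is within a fixed distance of a $(\nu,h)$-road from $p$, with $\nu$ and $h$ fixed.

\begin{lem}\label{lem:star}
Let $X$ be a length space and let $u$ be $1$-Lipschitz.
\begin{enumerate}
\item Suppose that for each $x$ there are points $y_j$ with $|x-y_j|\to\infty$ and $u(y_j)\ge u(x)+|x-y_j|-K$. Then {\rm(S)} holds with $H=K+2$.
\item If $X$ is proper, then {\rm(S)} implies {\rm(R)} with the same $H$.
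\item If $X$ is $\delta$-hyperbolic and $u=|\cdot-p|$, then {\rm(S)} is quantitatively equivalent to the road condition above.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $T\le1$ take $y=x$. Otherwise take the point at arclength $T-1$ on a $1$-short curve from $x$ to $y_j$, with $j$ large.

(2) Condition (S) gives $1$-Lipschitz curves $\gamma_T\colon[0,T]\to X$ from $x$ with $u(\gamma_T(t))\ge u(x)+t-H$. Apply the Arzel\`a--Ascoli theorem as $T\to\infty$.

(3) The endpoints of a road passing near $x$ eventually satisfy the hypothesis of (1). Conversely, assume (S) and apply it repeatedly with $T=H+\delta+1$. This gives points $x=x_0,x_1,\dots$ with $u(x_{n+1})\ge u(x_n)+\delta+1$ and $(x_n|x_{n+1})\ge u(x_n)-H/2$. Induction on $m-n$ yields $(x_n|x_m)\ge u(x_n)-H/2-\delta$ for $m>n$, so $(x_n)$ is a Gromov sequence. By \cite[Theorem 6.7]{V} there is a $(4\delta+2,1)$-road from $p$ whose endpoints $y_j$ satisfy $(x_j|y_j)\to\infty$. For large $j$ we get $(p|y_j)_x=u(x)-(x|y_j)\le H/2+2\delta$. Lemma \ref{lem:short}, for the height function $|\cdot-x|$, shows that the $j$th arc passes within $H/2+4\delta+2$ of $x$.
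\end{proof}

\section{A chain inequality for multiscale weights}\label{sec:chain}

The next proposition will be applied to a boundary of $X$. Property (3) provides the directions of fast growth, and (4) says that they create no shortcuts. No compactness or doubling is assumed.

\begin{prop}\label{prop:weights}
Let $(Z,D)$ be a nonempty metric space and let $0<\eps\le1$. There are a function $\Phi\colon Z\times\R\to\R$ and a constant $C=C(\eps)$ with the following properties.
\begin{enumerate}
\item $\frac\eps2(t-s)\le\Phi(z,t)-\Phi(z,s)\le t-s$ whenever $s\le t$.
\item $|\Phi(z,t)-\Phi(z',t)|\le Ce^{\eps t}D(z,z')$.
\item For all $z$ and $t$ there is $a\in Z$ such that $D(z,a)\le2e^{-\eps t}$ and $\Phi(a,t')=\Phi(a,t)+t'-t$ for all $t'\ge t$.
\item If $D(z_0,z_N)\ge e^{-\eps s}$ and $D(z_{i-1},z_i)\le e^{-\eps t_i}$ for $1\le i\le N$, then
\[
e^{-\Phi(z_0,s)}\le C\sum_{i=1}^Ne^{-\Phi(z_i,t_i)} .
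\]
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} Construction of $\Phi$.

Put $L=\eps^{-1}\log64$ and $r_n=64^{-n}=e^{-\eps nL}$ for $n\in\mathbb Z$. Fix $o\in Z$ and a maximal $1$-separated set $E_0\ni o$. For $n>0$, let $E_n\supset E_{n-1}$ be a maximal $r_n$-separated subset of $Z$. For $n<0$, let $E_n\ni o$ be a maximal $r_n$-separated subset of $E_{n+1}$. Then $E_n\subset E_{n+1}$ and $\dist(z,E_n)<2r_n$ for all $n$ and $z$. Define
\[
\psi_n(z)=\Bigl(1-\frac\eps2\Bigr)\wedge\frac{8\dist(z,E_n)}{r_n},
\qquad
\Phi(z,t)=t-\int_{-\infty}^t\psi_{\lceil\tau/L\rceil}(z)\,d\tau .
\]
The integral converges because $\psi_n(z)\le8D(z,o)/r_n$. Property (1) is immediate. Let $n=\lceil t/L\rceil$. Since $\psi_j$ is $(8/r_j)$-Lipschitz, the left side of (2) is at most $8L\,D(z,z')\sum_{j\le n}64^j$, and $64^n\le64e^{\eps t}$. This proves (2). For (3), take $a\in E_n$ with $D(z,a)<2r_n$; then $\psi_j(a)=0$ for all $j\ge n$.

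Write $w_n(z)=e^{-\Phi(z,nL)}$. Then
\begin{equation}\label{eq:w}
e^{-L}w_{n-1}(z)\le w_n(z)\le\tfrac18w_{n-1}(z),
\end{equation}
with equality on the right if $\dist(z,E_n)\ge r_n/8$. For (4), put $m=\lceil s/L\rceil$ and $n_i=\lfloor t_i/L\rfloor$, so that $D(z_0,z_N)\ge r_m$ and $D(z_{i-1},z_i)\le r_{n_i}$. By (1), it suffices to prove
\begin{equation}\label{eq:chain}
w_m(z_0)\le C\sum_{i=1}^Nw_{n_i}(z_i).
\end{equation}

\textbf{Step 2.} A test function.

Let $f_m(z)=1\wedge\bigl(D(z,z_0)/r_m\bigr)$. For $n>m$ define recursively
\[
f_n=f_{n-1}+\sum_{a\in E_n}\chi_{n,a}\cdot\bigl(f_{n-1}(a)-f_{n-1}\bigr),
\qquad
\chi_{n,a}(z)=1\wedge\Bigl(2-\frac{4D(z,a)}{r_n}\Bigr)_+ .
\]
The summand indexed by $a$ vanishes outside $B(a,r_n/2)$, and these balls are disjoint. Hence $f_n$ is constant on $B(a,r_n/4)$ for each $a\in E_n$.

Suppose that $f_{n-1}$ is $\Lambda$-Lipschitz. Since $\chi_{n,a}$ is $(4/r_n)$-Lipschitz and $|f_{n-1}(a)-f_{n-1}|\le\Lambda r_n/2$ on $B(a,r_n/2)$, each summand is $3\Lambda$-Lipschitz. At most two summands contribute to a difference $f_n(z)-f_n(z')$, so $f_n$ is $7\Lambda$-Lipschitz. By induction,
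\begin{equation}\label{eq:lip}
f_n\text{ is }\bigl(8^{n-m}/r_m\bigr)\text{-Lipschitz for }n\ge m .
\end{equation}

Let $n^*=\max\{m,n_1,\dots,n_N\}$ and $f=f_{n^*}$. Each value $f_n(z)$ is a convex combination of values of $f_{n-1}$ on $B(z,r_n/2)$, and $\sum_{n>j}r_n/2=r_j/126$. Therefore
\begin{equation}\label{eq:loc}
f(z)\text{ lies in the convex hull of }f_j\bigl(B(z,r_j/100)\bigr)\quad\text{for }m\le j\le n^* .
\end{equation}
Taking $j=m$, we see that $0\le f\le1$, that $f(z_0)\le0.01$ and $f(z_N)\ge0.99$, and that $f=1$ outside $B(z_0,2r_m)$.

\smallskip
\textbf{Step 3.} The oscillation of $f$.

We claim that if $n\le n^*$ and $D(z,z')\le r_n$, then
\begin{equation}\label{eq:osc}
|f(z)-f(z')|\le C\,w_n(z)/w_m(z_0).
\end{equation}
Summing \eqref{eq:osc} along the chain gives \eqref{eq:chain}.

We may assume that $f(z)\ne f(z')$. Then $z$ or $z'$ lies in $B(z_0,2r_m)$, so $D(z,z_0)\le3r_{m\wedge n}$. By (2) and \eqref{eq:w},
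\begin{equation}\label{eq:wm}
w_{m\wedge n}(z)\asymp w_{m\wedge n}(z_0)\ge w_m(z_0).
\end{equation}
For $n\le m$ this proves \eqref{eq:osc}, because $0\le f\le1$.

Let $n>m$. Suppose that $D(z,a)<r_j/8$ for some $a\in E_j$ with $m<j<n$. Since $\frac18+\frac1{64}+\frac1{100}<\frac14$, both $B(z,r_j/100)$ and $B(z',r_j/100)$ lie in $B(a,r_j/4)$, where $f_j$ is constant. Then \eqref{eq:loc} gives $f(z)=f(z')$, contrary to our assumption. Hence $\dist(z,E_j)\ge r_j/8$ for $m<j<n$, and \eqref{eq:w} yields
\[
w_n(z)\ge e^{-L}\,8^{m-n+1}\,w_m(z).
\]
On the other hand, \eqref{eq:lip} and \eqref{eq:loc} with $j=n$ give
\[
|f(z)-f(z')|\le8^{n-m}\cdot2r_n/r_m=2\cdot8^{m-n}.
\]
These two estimates and \eqref{eq:wm} prove \eqref{eq:osc}.
\end{proof}

\section{Isometric uniformization of spaces with rays}\label{sec:exact}

\begin{thm}\label{thm:exact}
Let $(X,d)$ be a complete length space with a $\delta$-height function $u$ satisfying {\rm(R)} with constant $H$. There is a $1$-Lipschitz function $b\colon X\to\R$ such that, for $\rho=e^{-b}$, the length space $\Omega=(X,d_\rho)$ is $A(\delta,H)$-uniform and satisfies
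\[
d_\Omega=\rho\qquad\text{and}\qquad k=d .
\]
It is bounded if and only if $u$ is bounded below.
\end{thm}

The proof occupies this section. We may assume that $\delta,H\ge1$. All constants depend only on $\delta$ and $H$.

\subsection{The space of rays}
Call a path $\xi$ a \emph{ray} if the nonincreasing function $u(\xi(t))-t$ is bounded below. For rays $\xi$ and $\zeta$,
\[
2(\xi(t)|\zeta(t))=\bigl[u(\xi(t))-t\bigr]+\bigl[u(\zeta(t))-t\bigr]+\bigl[2t-|\xi(t)-\zeta(t)|\bigr].
\]
The first two brackets converge and the third is nondecreasing. So $(\xi|\zeta):=\lim_{t\to\infty}(\xi(t)|\zeta(t))$ exists in $(-\infty,\infty]$. Likewise $(x|\xi):=\lim_{t\to\infty}(x|\xi(t))$ exists. Inequality \eqref{eq:delta} remains true for points and rays. Since $u(\xi(t))-t$ converges,
\begin{equation}\label{eq:tail}
(\xi(t)|\xi)\ge u(\xi(t))-1\qquad\text{for all large }t .
\end{equation}

The relation $(\xi|\zeta)=\infty$ is an equivalence relation on rays. Let $Z$ contain exactly one ray from each class, and put $\eps=(\log2)/\delta$. Lemma \ref{lem:frink} gives a metric $D$ on $Z$ with
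\begin{equation}\label{eq:visual}
\tfrac14e^{-\eps(\xi|\zeta)}\le D(\xi,\zeta)\le e^{-\eps(\xi|\zeta)} .
\end{equation}
Let $\Phi$ be given by Proposition \ref{prop:weights} for $(Z,D)$ and $\eps$. By part (2) of that proposition,
\begin{equation}\label{eq:horiz}
\Phi(\xi,t)\doteq\Phi(\zeta,t)\qquad\text{whenever }t\le(\xi|\zeta)+C .
\end{equation}

For each $x$, choose a path $\gamma$ as in (R). It is a ray with $(x|\gamma)\ge u(x)-H/2$. Let $\pi x\in Z$ represent its class, and put $H_1=H+\delta$. Then \eqref{eq:delta} gives
\begin{equation}\label{eq:pi}
(x|\pi x)\ge u(x)-H_1,\qquad(\pi x|\pi y)\ge(x|y)-H_1-2\delta .
\end{equation}

\subsection{The density}
We first define an approximation to $b$, namely
\[
\beta(x)=\Phi(\pi x,u(x)).
\]
If $\xi\in Z$ and $(x|\xi)\ge u(x)-C$, then $(\pi x|\xi)\ge u(x)-C$ by \eqref{eq:pi} and \eqref{eq:delta}. Thus
\begin{equation}\label{eq:beta}
\beta(x)\doteq\Phi(\xi,u(x))\qquad\text{whenever }(x|\xi)\ge u(x)-C .
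\end{equation}

\begin{lem}\label{lem:beta}
We have $|\beta(x)-\beta(y)|\le|x-y|+C$ for all $x,y$. From every $x$ there is a path $\gamma$ with $\beta(\gamma(t))\ge\beta(x)+t-C$ for all large $t$.
\end{lem}

\begin{proof}
Let $s=(x|y)$. By \eqref{eq:horiz} and \eqref{eq:pi}, $\Phi(\pi x,s)\doteq\Phi(\pi y,s)$. Proposition \ref{prop:weights}(1) then gives
\[
|\beta(x)-\beta(y)|\le(u(x)-s)+(u(y)-s)+C=|x-y|+C .
\]

Next apply Proposition \ref{prop:weights}(3) with $z=\pi x$ and $t=u(x)$, and let $a\in Z$ be the resulting ray. By \eqref{eq:visual} we have $(\pi x|a)\ge u(x)-C$, and hence $(x|a)\ge u(x)-C$. Choose $T$ so large that
\[
(x|a(T))\ge u(x)-C\qquad\text{and}\qquad u(a(T+t))\ge u(a(T))+t-1\quad\text{for all }t\ge0 .
\]
The first inequality says that $|x-a(T)|\le u(a(T))-u(x)+C$. Let $\gamma$ follow a $1$-short curve from $x$ to $a(T)$ at unit speed and then continue along $a$. Then $u(\gamma(t))\ge u(x)+t-C$ for large $t$. By \eqref{eq:tail}, \eqref{eq:beta} and the choice of $a$, for large $t$ we also have
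\[
\beta(\gamma(t))\doteq\Phi\bigl(a,u(\gamma(t))\bigr)=\Phi(a,u(x))+u(\gamma(t))-u(x)\doteq\beta(x)+u(\gamma(t))-u(x).
\]
The assertion follows.
\end{proof}

Now define
\[
b(x)=\sup_\gamma\ \limsup_{t\to\infty}\bigl(\beta(\gamma(t))-t\bigr),
\]
where $\gamma$ ranges over the paths from $x$. Lemma \ref{lem:beta} shows that $b\doteq\beta$. If $|x-y|<\ell$, any path from $y$ can be preceded by a $1$-Lipschitz curve of duration $\ell$ from $x$ to $y$. So $b(x)\ge b(y)-\ell$, and $b$ is $1$-Lipschitz. Finally, let $\eta>0$ and let $\gamma$ realize $b(x)$ up to $\eta$. Using the tail of $\gamma$ as a competitor for $b(\gamma(t))$, we obtain
\begin{equation}\label{eq:ascent}
b(\gamma(t))\ge b(x)+t-\eta\qquad\text{for all }t\ge0 .
\end{equation}
Put $\rho=e^{-b}$ and $\Omega=(X,d_\rho)$.

\begin{lem}\label{lem:dist}
The space $\Omega$ is noncomplete and $d_\Omega=\rho$. Consequently $k=d$.
\end{lem}

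\begin{proof}
By \eqref{eq:harnack}, $\rho$ is $1$-Lipschitz for $d_\rho$, so it extends to the completion of $\Omega$. If $(x_n)$ is $d_\rho$-Cauchy and $\lim\rho(x_n)>0$, then \eqref{eq:harnack} shows that $(x_n)$ is $d$-Cauchy, so it converges in $X$. Hence $\rho=0$ on $\partial\Omega$, which gives $d_\Omega\ge\rho$.

A path as in \eqref{eq:ascent} has $\ell_\rho(\gamma)\le e^\eta\rho(x)$. It therefore converges in the completion to a point where $\rho=0$, that is, to a boundary point. Thus $d_\Omega(x)\le e^\eta\rho(x)$ for every $\eta>0$. The quasihyperbolic length element of $\Omega$ is then $\rho\,ds/\rho=ds$, and $k=d$ because $X$ is a length space.
\end{proof}

\subsection{Uniformity}

\begin{lem}\label{lem:unif}
Let $x\ne y$, and put $s=(x|y)$ and $W=e^{-\Phi(\pi x,s)}$. Then
\begin{equation}\label{eq:twopoint}
d_\rho(x,y)\asymp W\cdot\bigl(1\wedge|x-y|\bigr),
\end{equation}
and every $(1\wedge|x-y|)$-short curve from $x$ to $y$ is $C$-uniform in $\Omega$.
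\end{lem}

\begin{proof}
Recall that $W\asymp e^{-\Phi(\pi y,s)}$. Let $\gamma\colon[0,\ell]\to X$ be such a curve, parametrized by arclength, and let $t_0=u(x)-s$.

\smallskip
\textbf{Step 1.} The double cone condition and the upper bound.

Lemma \ref{lem:short}, together with \eqref{eq:horiz} and \eqref{eq:pi}, gives
\[
b(\gamma(t))\doteq\beta(\gamma(t))\doteq
\begin{cases}\Phi(\pi x,s+t_0-t),&t\le t_0,\\ \Phi(\pi y,s+t-t_0),&t\ge t_0.\end{cases}
\]
By Proposition \ref{prop:weights}(1), $\rho(\gamma(t'))\le Ce^{-\eps|t'-t|/2}\rho(\gamma(t))$ whenever $t'\le t\le t_0$ or $t_0\le t\le t'$. Integrating in $t'$ and using Lemma \ref{lem:dist}, we get
\[
\ell_\rho(\gamma|_{[0,t]})\wedge\ell_\rho(\gamma|_{[t,\ell]})\le C\rho(\gamma(t))=C\,d_\Omega(\gamma(t)).
\]
Also $\rho(\gamma(t))\le CWe^{-\eps|t-t_0|/2}$ and $\ell\le2|x-y|$, so
\begin{equation}\label{eq:upper}
\ell_\rho(\gamma)\le CW\cdot\bigl(1\wedge|x-y|\bigr).
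\end{equation}

\textbf{Step 2.} The lower bound.

If $u(x)\le s+H_1+2\delta$, then $\rho(x)\asymp W$, and the lower bound in \eqref{eq:twopoint} follows from \eqref{eq:harnack}. The same applies with $y$ in place of $x$. So assume that $u(x)\wedge u(y)>s+H_1+2\delta$; in particular $|x-y|\ge1$. By \eqref{eq:delta},
\[
s\ge(x|\pi x)\wedge(\pi x|\pi y)\wedge(\pi y|y)-2\delta .
\]
The first and third products exceed $s+2\delta$ by \eqref{eq:pi}. Hence $(\pi x|\pi y)\le s+2\delta$, and \eqref{eq:visual} gives $D(\pi x,\pi y)\ge e^{-\eps(s+4\delta)}$.

Let $\alpha$ be any rectifiable curve from $x$ to $y$. Divide it by points $x=x_0,\dots,x_N=y$ into pieces of length between $\frac12$ and $1$. The $i$th piece has $\rho$-length at least $\rho(x_i)/(2e)$. Since $(x_{i-1}|x_i)\ge u(x_i)-1$, we obtain from \eqref{eq:visual} and \eqref{eq:pi} that
\[
D(\pi x_{i-1},\pi x_i)\le e^{-\eps t_i},\qquad t_i=u(x_i)-1-H_1-2\delta .
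\]
Parts (1) and (4) of Proposition \ref{prop:weights} now yield
\[
W\le Ce^{-\Phi(\pi x,s+4\delta)}\le C\sum_{i=1}^Ne^{-\Phi(\pi x_i,t_i)}\le C\sum_{i=1}^N\rho(x_i)\le C\ell_\rho(\alpha).
\]
This proves \eqref{eq:twopoint}. Together with \eqref{eq:upper}, it also gives $\ell_\rho(\gamma)\le C\,d_\rho(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Lemmas \ref{lem:dist} and \ref{lem:unif}, only the last assertion remains. Fix $x$. Lemma \ref{lem:short} gives $\inf u-2\delta-2\le(x|y)\le u(y)$ for all $y$. The function $\Phi(\pi x,\cdot)$ is increasing and tends to $-\infty$ at $-\infty$. So by \eqref{eq:twopoint}, $d_\rho(x,\cdot)$ is bounded exactly when $\inf u>-\infty$.
\end{proof}

\section{Uniformization of spaces without rays}\label{sec:norays}

\subsection{Creating rays}
An arbitrarily small conformal change turns (S) into (R).

\begin{prop}\label{prop:slow}
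Let $(X,d)$ be a complete $\delta$-hyperbolic length space with a $\delta$-height function $u$ satisfying {\rm(S)} with constant $H\ge1$. Let $\frac12\le\theta<1$. There are a continuous function $g\colon X\to[\theta,1]$, a function $v$ with $u-2H\le v\le u$, and a constant $C=C(\delta,H)$ such that
\begin{enumerate}
\item $\max\{\theta d,\ d-C\}\le d_g\le d$;
\item $v$ is a $C$-height function on $(X,d_g)$ and satisfies {\rm(R)} there with constant $1$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} A discounted value function.

Put $\lambda=(1-\theta)/(2H)$ and
\[
J(\gamma)=\int_0^\infty e^{-\lambda t}\bigl(\lambda u(\gamma(t))-1\bigr)\,dt,\qquad v(x)=\sup_\gamma J(\gamma),
\]
where $\gamma$ ranges over the paths from $x$. Since $u(\gamma(t))\le u(x)+t$, we have $v\le u$. Repeated use of (S) with $T=1/\lambda$ gives a path from $x$ with $u(\gamma(nT))\ge u(x)+n(T-H)$ for all $n$. Along it, $u(\gamma(t))\ge u(x)+t-H(1+\lambda t)$ for all $t$. Hence $v\ge u-2H$, and
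\[
g:=1-\lambda(u-v)
\]
takes values in $[\theta,1]$.

For a path $\gamma$ from $x$, set
\[
\Psi(s)=\int_0^se^{-\lambda t}\bigl(\lambda u(\gamma(t))-1\bigr)\,dt+e^{-\lambda s}v(\gamma(s)).
\]
This is the supremum of $J$ over the paths that agree with $\gamma$ on $[0,s]$. So $\Psi$ is nonincreasing, $\Psi(0)=v(x)$, and $\Psi\ge J(\gamma)$. Rearranging $\Psi(s)\le\Psi(0)$ gives
\[
v(\gamma(s))-v(x)\le\int_0^se^{-\lambda t}\bigl(1+\lambda v(\gamma(s))-\lambda u(\gamma(t))\bigr)\,dt\le s(1+\lambda s),
\]
where we used $v(\gamma(s))\le u(\gamma(s))\le u(\gamma(t))+s$. Thus $v$ is locally Lipschitz and $g$ is continuous. Differentiating $\Psi$, we find
\begin{equation}\label{eq:dpp}
0\le-\Psi'(s)=e^{-\lambda s}\bigl(g(\gamma(s))-(v\circ\gamma)'(s)\bigr)\qquad\text{for a.e. }s .
\end{equation}
Since this holds along every path, $v$ is $1$-Lipschitz for $d_g$.

\smallskip
\textbf{Step 2.} Condition (R).

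If $J(\gamma)\ge v(x)-\eta$, then $\Psi(0)-\Psi(1)\le\eta$. By \eqref{eq:dpp},
\[
\int_0^1\bigl(g\circ\gamma-(v\circ\gamma)'\bigr)\,ds\le e^\lambda\eta ,
\]
and the integrand is nonnegative. Concatenate such unit pieces, with errors whose sum is at most $1$. This gives a path from $x$ with
\[
v(\gamma(t))\ge v(x)+\tau(t)-1,\qquad\tau(t):=\int_0^tg(\gamma(s))\,ds .
\]
The map $\gamma\circ\tau^{-1}$ is a path in $(X,d_g)$ as required in (R).

\smallskip
\textbf{Step 3.} The additive estimate.

Clearly $\theta d\le d_g\le d$. Let $\gamma$ be an arc from $x$ to $y$ that is $1$-short for $d_g$. For $z,w\in\gamma$,
\[
\ell_d(\gamma[z,w])\le2\bigl(d_g(z,w)+1\bigr)\le2|z-w|+2 .
\]
By Lemmas \ref{lem:short} and \ref{lem:stab}, there is $z\in\gamma$ with $u(z)\le(x|y)+C$. Therefore
\[
d_g(x,y)+1\ge d_g(x,z)+d_g(z,y)\ge v(x)+v(y)-2v(z)\ge u(x)+u(y)-2(x|y)-C=|x-y|-C .
\]
This proves (1). The product formed from $v$ and $d_g$ now differs from $(x|y)$ by at most $C$. So it satisfies \eqref{eq:delta} with a constant depending only on $\delta$ and $H$, which completes (2).
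\end{proof}

\subsection{Proof of Theorem \ref{thm:quant}}
We may assume that $H\ge1$. Part (3) is contained in Theorem \ref{thm:exact}.

For (1), take $g$ and $v$ from Proposition \ref{prop:slow}, and apply Theorem \ref{thm:exact} to the complete length space $(X,d_g)$ and the height function $v$. We obtain a continuous density $\rho$ such that $\sigma_1=d_{g\rho}$ is an $A$-uniform length metric with boundary distance $\rho$ and quasihyperbolic metric $d_g$. Here $A$ depends only on $\delta$ and $H$. This proves (1).

For (2), let $\sigma_2=d_\rho$, so that $\sigma_1\le\sigma_2\le\sigma_1/\theta$. Define
\[
\sigma_3(x,y)=\sigma_2(x,y)\wedge\bigl(\rho(x)\vee\rho(y)\bigr),\qquad\sigma=\sigma_1\vee\sigma_3 .
\]
The function $\rho$ is $1$-Lipschitz for $\sigma_1$, and hence for $\sigma_2$. Consequently
\[
\rho(x)\vee\rho(z)\le\sigma_2(x,y)+\bigl(\rho(y)\vee\rho(z)\bigr).
\]
This is the only nontrivial case of the triangle inequality for $\sigma_3$. So $\sigma_3$ and $\sigma$ are metrics, and $\sigma_1\le\sigma\le\sigma_2$. In particular $\sigma$, $\sigma_1$ and $\sigma_2$ have the same completion.

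If $a$ is a boundary point, then $\rho(a)=0$ and $\sigma_2(x,a)\ge\sigma_1(x,a)\ge\rho(x)$. Thus $\sigma_3(x,a)=\rho(x)$ and $\sigma(x,a)=\sigma_1(x,a)$. The boundary distance of $\sigma$ is therefore $\rho$. Moreover, $\sigma(x,y)=\sigma_2(x,y)$ whenever $\sigma_2(x,y)\le\rho(x)$, so the length element of $\sigma$ is $\rho\,ds$. It follows that the quasihyperbolic metric of $\sigma$ is $d$, and that its inner metric is $\sigma_2\le\sigma/\theta$. An $A$-uniform curve for $\sigma_1$ is $2A$-uniform for $\sigma$. This proves (2).

Finally, $v$ is bounded below exactly when $u$ is. Distance functions are bounded below and Busemann functions are not, so the assertion on boundedness follows from Theorem \ref{thm:exact}. \qed

\section{Uniform spaces are starlike in the quasihyperbolic metric}\label{sec:converse}

For bounded length spaces, the first assertion below is contained in \cite[Theorem 5.4]{GGH}, and our argument adapts the proof given there.

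\begin{prop}\label{prop:converse}
Let $(\Omega,\sigma)$ be $A$-uniform. If $\Omega$ is bounded, let $u=k(\cdot,p)$, where $d_\Omega(p)\ge\frac12\sup d_\Omega$. If $\Omega$ is unbounded, let $u$ be a Busemann function of a sequence $(p_n)$ as in Lemma \ref{lem:known}(4). Then $u$ satisfies {\rm(S)} in $(\Omega,k)$ with $H=H(A)$. If $\Omega$ is a length space, then $u$ satisfies {\rm(R)} with $H=H(A)$.
\end{prop}

\begin{proof}
Fix $x$ and put $r=d_\Omega(x)$. We first show that
\begin{equation}\label{eq:claim}
u(y)\ge u(x)+k(x,y)-C\qquad\text{if }\sigma(x,y)\le3r\text{ and }d_\Omega(y)\le r/4 .
\end{equation}
Let $q=p$ in the bounded case, and $q=p_n$ with $n$ large in the unbounded case. In both cases $\sigma(y,q)\ge r/4$, so $k(y,q)\ge\log2>\frac12$. Take an arc from $y$ to $q$ of quasihyperbolic length at most $k(y,q)+\frac12$. It is $A'$-uniform by Lemma \ref{lem:known}(3). Its point $z$ at $\sigma$-arclength $r/8$ from $y$ satisfies $d_\Omega(z)\ge r/(8A')$ and $\sigma(x,z)\le4r$. Hence $k(x,z)\le4A^2\log(1+32A')$, and
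\[
k(q,y)\ge k(q,z)+k(z,y)-\tfrac12\ge k(q,x)+k(x,y)-C .
\]
This gives \eqref{eq:claim}, after passing to the limit in the unbounded case.

Choose $a\in\partial\Omega$ with $\sigma(x,a)<2r$, and points $y_j\in\Omega$ tending to $a$. Then $k(x,y_j)\to\infty$, and \eqref{eq:claim} applies to $y_j$ for large $j$. Lemma \ref{lem:star}(1) gives (S).

Now let $\Omega$ be a length space. For $y\in\Omega$ and small $\eta>0$, there is a curve from $y$ of length less than $(1+\eta)d_\Omega(y)$ that ends within $\eta\,d_\Omega(y)$ of the boundary. Its initial piece of length $d_\Omega(y)/2$ has quasihyperbolic length at most $\log2$. That piece ends at a point with boundary distance at most $(\frac12+2\eta)d_\Omega(y)$.

Concatenate such pieces, starting at $x$, with $\eta$ decreasing fast enough. We obtain a path $\gamma$ in $(\Omega,k)$ for which the points $x_n=\gamma(n\log2)$ satisfy
\[
d_\Omega(x_n)\le e\,2^{-n}r,\qquad\sigma(x,x_n)\le\tfrac12\sum_{i\ge0}e\,2^{-i}r\le3r .
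\]
Then $k(x,x_n)\ge n\log2-1$, and \eqref{eq:claim} gives $u(x_n)\ge u(x)+n\log2-C$ for $n\ge4$. Since $u(\gamma(t))-t$ is nonincreasing, (R) follows.
\end{proof}

\section{The isometric correspondence and its sharpness}\label{sec:final}

\subsection{Proofs of the main theorem and the corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both the bounded and the unbounded case, the conditions are necessary by Lemma \ref{lem:known}(2) and Proposition \ref{prop:converse}. They are sufficient by parts (2) and (3) of Theorem \ref{thm:quant}. If $X$ is proper, then (S) implies (R) by Lemma \ref{lem:star}(2), and $\Omega$ is locally compact because it is homeomorphic to $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:corr}]
A homeomorphism preserves quasihyperbolic length exactly when it is an isometry of the quasihyperbolic metrics. Such an isometry is a quasisimilarity by Lemma \ref{lem:known}(5). So $\mathcal Q$ is well defined and injective on equivalence classes. Theorem \ref{thm:main} identifies its image and the image of the length spaces.

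For the last assertion, let $\Omega_0$ be a bounded uniform space. Let $X$ be a complete roughly starlike Gromov hyperbolic length space quasiisometric to $(\Omega_0,k)$. By Theorem \ref{thm:main}, $X$ is isometric to $(\Omega,k)$ for a bounded uniform space $\Omega$. By Lemma \ref{lem:known}(5), $\Omega$ is quasisimilar to $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:embed}]
Subsets of $(\Omega,k)$ are Gromov hyperbolic by Lemma \ref{lem:known}(2). Conversely, by \cite[Theorem 4.1]{BS}, a $\delta$-hyperbolic metric space embeds isometrically in a complete geodesic $\delta$-hyperbolic space $Y$. Attach a half-line at each point of $Y$. That is, give $X=Y\times[0,\infty)$ the metric equal to $|t-t'|$ if $y=y'$, and to $t+|y-y'|+t'$ otherwise. Then $X$ is complete and geodesic, and it contains $Y$ isometrically.

Fix $p\in Y$ and put $u(y,t)=|y-p|+t$. The product of $(y,t)$ and $(y',t')$ is $(y|y')_p$ if $y\ne y'$, and $|y-p|+t\wedge t'$ if $y=y'$. Hence $u$ is a $\delta$-height function. It is bounded below, and the half-lines show that it satisfies (R) with $H=0$. Apply Theorem \ref{thm:exact}.
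\end{proof}

\subsection{Sharpness}

\begin{exam}\label{ex}
There is a complete geodesic roughly starlike Gromov hyperbolic space that is not ray-starlike. By Theorem \ref{thm:main}(2), it is not isometric to $(\Omega,k)$ for any bounded uniform length space $\Omega$. Hence $\theta=1$ is not admissible in parts (1) and (2) of Theorem \ref{thm:quant}.
\end{exam}

\begin{proof}
Take vertices $s_0,s_1,\dots$ and join $s_n$ to $s_{n+1}$ by an edge of length $2$. For each $N\ge1$, add a segment $P_N$ of length $N$ with vertices $v_{N,0},\dots,v_{N,N}$ at unit spacing, and join each $v_{N,n}$ to $s_n$ by an edge of length $1$. The resulting metric graph $X$ is complete and geodesic, since it has only two edge lengths.

Let $h(s_n)=h(v_{N,n})=n$, and extend $h$ linearly over the edges. Then $h$ is $1$-Lipschitz. Travelling along a long segment $P_N$ shows that $|s_n-s_m|\le|n-m|+2$. Each $x$ is within $\frac32$ of a vertex $s_n$ with $|h(x)-n|\le\frac12$. Therefore
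\[
|h(x)-h(y)|\le|x-y|\le|h(x)-h(y)|+6 .
\]
Since $h$ maps $X$ onto $[0,\infty)$, the space $X$ is Gromov hyperbolic and roughly starlike.

Suppose that (R) holds for $u=|\cdot-s_0|$. Then there is a path $\gamma$ for which $t-h(\gamma(t))$ is bounded above. On the open set $U=X\setminus\bigcup_NP_N$, the function $h$ is locally $\frac12$-Lipschitz. So $\gamma^{-1}(U)$ has finite measure, and for some $T$ its part in $[T,\infty)$ has measure less than $1$. Distinct segments $P_N$ are at distance at least $2$. Hence $\gamma|_{[T,\infty)}$ meets only one of them and stays within distance $1$ of it. Thus $\gamma$ is bounded, which contradicts $h(\gamma(t))\to\infty$.
\end{proof}

\end{document}
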